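# A short proof of the KAM theorem for the forced Kirchhoff equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Montalto's theorem on the existence and linear stability of quasi-periodic solutions of the forced Kirchhoff equation on the circle. The proof is a single induction on finite matrices. The quasi-linear term is handled by one contraction for a scalar Riccati equation. The only spectral information used is a polynomial bound on the number of eigenvalues, so the same proof covers all closed manifolds and all bounded domains.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\omega\in\mathbb R^\nu$, and write $\partial=\omega\cdot\partial_\varphi$. After rescaling, the quasi-periodic solutions $v(\omega t,x)$ of the forced Kirchhoff equation are given by the real solutions on $\mathbb T^\nu\times\mathbb T$ of

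$$\partial^2v-\Big(1+\varepsilon\int_{\mathbb T}v_x^2\,dx\Big)v_{xx}=\varepsilon f(\varphi,x).\tag{1}$$

The linearized equation at $v(\omega t,x)$ is

$$u_{tt}=\Big(1+\varepsilon\int_{\mathbb T}v_x^2\,dx\Big)u_{xx}-2\varepsilon v_{xx}\int_{\mathbb T}v_{xx}u\,dx.\tag{2}$$

Call $v$ *$H^s$-stable* if every solution of (2) with $\int u_t(0)\,dx=0$ satisfies

$$\sup_{t\in\mathbb R}\big(\|u(t)\|_{H^s}+\|u_t(t)\|_{H^{s-1}}\big)\le C\big(\|u(0)\|_{H^s}+\|u_t(0)\|_{H^{s-1}}\big).$$

The following statement contains both main theorems of Montalto [12, Theorems 1.1 and 1.2].

**Theorem 1.** Let $\Omega\subset\mathbb R^\nu$ be a bounded set of positive measure, and let $s_0=\lfloor(\nu+1)/2\rfloor+1$.

**(a)** For every $s\ge s_0$ there is $k=k(\nu,s)$ with the following property. Let $f\in C^k(\mathbb T^{\nu+1})$ have mean zero. For small $\varepsilon>0$ there is a Cantor set $\mathcal C_\varepsilon\subset\Omega$ such that, for $\omega\in\mathcal C_\varepsilon$, equation (1) has an $H^s$-stable solution $v$ of mean zero. As $\varepsilon\to0$,

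$$|\Omega\setminus\mathcal C_\varepsilon|\to0,\qquad \sup_{\omega\in\mathcal C_\varepsilon}\big(\|v\|_{H^s(\mathbb T^{\nu+1})}+\|\partial v\|_{H^s(\mathbb T^{\nu+1})}\big)\to0.$$

**(b)** There is $\bar\mu=\bar\mu(\nu)$, and for each $S>s_0+\bar\mu$ there is $\varepsilon_0>0$, with the following property. Let $0<\varepsilon<\varepsilon_0$, and let $v\in H^S(\mathbb T^{\nu+1})$ be any function with $\|v\|_{H^{s_0+\bar\mu}}\le1$. Then $v$ is $H^s$-stable for all $s_0\le s\le S-\bar\mu$ and all $\omega$ in a Cantor set $\Omega_\infty(v)\subset\Omega$. Moreover $|\Omega\setminus\Omega_\infty(v)|\to0$ as $\varepsilon\to0$, uniformly in $v$. The stability constant is independent of $\varepsilon$ and $\omega$, and depends on $v$ only through a bound for $\|v\|_{H^{s+\bar\mu}}$.

### Previous work

Baldi [2] constructed periodic solutions in every dimension. Montalto [12] proved the quasi-periodic theorem by a Nash–Moser iteration. Each of its steps contains a regularization of the linearized operator, followed by a second infinite iteration that reduces this operator to constant coefficients.

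Corsi and Montalto [7] proved existence on $\mathbb T^d$, with a multiscale analysis in place of the inner iteration. Stability on $\mathbb T^d$ is the subject of a separate reducibility theorem [13]. Chen and Geng [4] and Chen, Geng and Zhou [5] constructed stable tori that also have internal frequencies, for analytic equations with additional parameters. They use Kuksin's lemma and Töplitz–Lipschitz estimates. Alazard and Shao [1] replaced KAM iterations by paradifferential calculus for a different class of equations, first-order hyperbolic systems with a parity symmetry.

### What is new

The main contribution is the proof, which has one iteration. It needs no pseudo-differential or paradifferential operators, diffeomorphisms of the torus, decay norms, tame estimates or multiscale analysis. No KAM or Nash–Moser result is quoted.

The linearization at a function with spatial frequencies at most $N$ splits into a finite matrix and independent oscillators of frequencies $\lambda>N$. On the matrix we can afford to lose a fixed power of $N$ in every estimate. An oscillator is ignored until $N<\lambda\le2N$. We then solve its Riccati equation on those harmonics that have no small divisors. This reduces the oscillator to constant coefficients accurately enough to append it to the matrix.

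The proof gives Theorem 2 below, which assumes nothing about multiplicities or gaps of eigenvalues. To our knowledge this generality is also new. We do not optimize the rates of convergence in Theorem 1, and the proof in [12] gives better ones.

Several ingredients are classical.

- Improving a solution together with its linearization goes back to Moser's work on Duffing's equation [14].
- Analytic approximation on shrinking strips is due to Moser and Zehnder [16].
- Matrix normal forms appear in [6, 8], and Melnikov conditions that lose space derivatives in [3, 13].
- The decoupling of high modes is also exploited in [4, 5].
- The Riccati substitution is that of the WKB method, and the weight $\rho$ in Section 3 is a variant of Tao's frequency envelopes [15].

## 2. The general theorem

Let $A$ be a self-adjoint operator on a real Hilbert space, with an orthonormal basis of eigenvectors. Assume that all eigenvalues satisfy $\lambda\ge1$, and that $O(N^d)$ of them, counted with multiplicity, are at most $N$. Let $\mathcal H^s=\operatorname{Dom}(A^s)^2$, with norm $|z|_s=|A^sz|$. For $g:\mathbb T^\nu\to\mathcal H^0$ put

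$$\|g\|_{\mathcal X^s}^2=\sum_{\ell\in\mathbb Z^\nu}\big|(|\ell|+A)^s\hat g(\ell)\big|^2 .$$

For $z=(X,Y)$ define

$$a(z)=1+\langle AX,X\rangle,\qquad V(z)=\big(AY,\,-a(z)AX\big),$$

$$M(z)=V'(z)=\begin{pmatrix}0&A\\-a(z)A-2\langle AX,\cdot\rangle AX&0\end{pmatrix}.$$

In the variables $z=(A^{1/2}u,A^{-1/2}\dot u)$, the Kirchhoff equation $\ddot u+(1+|Au|^2)A^2u=F$ becomes $\dot z=V(z)+(0,A^{-1/2}F)$.

If $z\in C^1(\mathbb T^\nu;\mathcal H^{s+1})$ and $s\ge0$, the linear equation

$$\dot\xi=M(z(\omega t))\,\xi\tag{3}$$

is well posed in $\mathcal H^s$, by Gronwall's inequality for the energy $a|\xi_1|_s^2+|\xi_2|_s^2$. Call $z$ *$s$-stable* if all solutions satisfy $\sup_t|\xi(t)|_s\le C|\xi(0)|_s$.

**Theorem 2.** There is $q=q(\nu,d)$ with the following property. Given $r\ge0$ and a ball $\Omega=\{|\omega|\le L\}$ with $L\ge1$, there are $\delta_0,C>0$ as follows. Let

$$g\in\mathcal X^{q+r},\qquad \|g\|_{\mathcal X^q}\le\delta,\qquad 0<\delta\le\delta_0,\qquad K_s:=\max(1,\|g\|_{\mathcal X^{q+s}}).$$

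Then each statement below holds for all $\omega\in\Omega$ outside a set of measure at most $C\delta^{1/(q+r)}$.

**(a)** The equation $\partial z=V(z)+g$ has a solution $z\in C^1(\mathbb T^\nu;\mathcal H^{r+1})$ with $\|z\|_{\mathcal X^{r/2}}\le CK_r\delta^{1/2}$. It is $s$-stable for $0\le s\le r$.

**(b)** The function $z=g$ is $s$-stable for $0\le s\le r$.

The stability constants are independent of $\omega$ and $\delta$, and depend on $g$ only through a bound for $K_s$.

By Weyl's bound and a rescaling, Theorem 2 applies to $A=\sqrt{-\Delta}$ on the mean-zero functions of any closed connected Riemannian manifold. It also applies with Dirichlet conditions on any bounded domain, where $\operatorname{Dom}(A^s)$ includes the usual boundary compatibility conditions.

**Proof of Theorem 1 from Theorem 2.** A bounded set of positive measure contains Cantor sets of almost the same measure. So we may replace $\Omega$ by a ball and ignore the word "Cantor". Let $A=\sqrt{-\partial_x^2}$ on mean-zero functions, so that $d=1$. Write $v=v_0(\varphi)+v_\perp$, where $v_0$ is the mean in $x$, and split $f$ likewise.

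(a) The mean of (1) in $x$ is $\partial^2v_0=\varepsilon f_0$. Outside a set of measure $O(\varepsilon^{1/3})$ we have $|\omega\cdot\ell|\ge\varepsilon^{1/3}|\ell|^{-\nu}$ for all $\ell\ne0$. If $k\ge s+2\nu+1$, Fourier series then give a mean-zero solution with $\|v_0\|_{H^{s+1}}=O(\varepsilon^{1/3})$.

For $v_\perp$, take $r=2s+1$ and $k\ge q+r$. Apply Theorem 2(a) with $g=(0,\varepsilon^{3/2}A^{-1/2}f_\perp)$ and $\delta=C_f\varepsilon^{3/2}$. Then $v_\perp=\varepsilon^{-1/2}A^{-1/2}X$ solves the remaining part of (1). Both $v_\perp$ and $\partial v_\perp=\varepsilon^{-1/2}A^{1/2}Y$ are $O(\varepsilon^{1/4})$ in $H^s$.

In (2), the mean of $u$ is constant because $\int u_t(0)\,dx=0$. The remaining part of (2) is (3), with $\xi=(A^{1/2}u_\perp,A^{-1/2}\dot u_\perp)$. Thus $(s-\frac12)$-stability of $z$ gives $H^s$-stability of $v$.

(b) Take $\bar\mu=q$. Apply Theorem 2(b) with $g=(\varepsilon^{1/2}A^{1/2}v_\perp,0)$, $\delta=C\varepsilon^{1/2}$ and $r=S-q-\frac12$. ∎

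## 3. Norms and scales

Fix an integer $p=p(\nu,d)$, specified below, and put

$$q=6p,\qquad N_0=\delta^{-1/(q+r)},\qquad N_n=2^nN_0 .$$

Constants $C$ may depend on $\nu,A,L,p,r$, but not on $g,n,N_0$. We take $\delta_0$ small, so that $N_0$ is large compared with these constants.

**Norms.** For a function $c$ of $\omega\in G\subset\Omega$, let $|c|_G=\sup|c|+\operatorname{Lip}c$. Matrices carry the operator norm. For functions of $(\varphi,\omega)$ let

$$\|f\|_N=\sum_\ell e^{|\ell|/N}|\hat f(\ell)|_G .$$

Both norms are submultiplicative. They decrease when $G$ shrinks, and $\|f\|_N$ decreases when $N$ grows. If $\sup|c^{-1}|\le K$, then

$$|c^{-1}|_G\le K+K^2\operatorname{Lip}c.\tag{4}$$

**Sizes of errors.** Put

$$\rho(t)=\sup_{0\le s\le r}\frac{(1+t)^s}{K_s},\qquad \epsilon_k(N)=\frac{N^{-kp}}{\rho(N)} .$$

For Theorem 1(a), this weight is simply $(1+t)^r$. In general $\rho$ is nondecreasing, $\rho(0)=1$, and $\rho(ct)\le c^r\rho(t)$ for $c\ge1$. In particular $\epsilon_j\epsilon_k\le\epsilon_{j+k}$.

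At scale $N$, we write $x\preceq y$ if $x\le CN^\tau y$ with an exponent $\tau\ge0$ that depends **only on $\nu$ and $d$**, and not on $p$. The symbol occurs in finitely many estimates, so one integer $\tau$ serves for all of them. We choose $p=\tau+\nu+3$. Then, for $0\le k\le5$,

$$x\preceq\epsilon_{k+1}(N)\quad\Longrightarrow\quad x\le N^{-2}\epsilon_k(2N).\tag{5}$$

**The data.** Expand $g$ in harmonics $\ell$ and eigenvectors of $A$, and write $g=\sum g_n$. Here $g_0$ is the part with $|\ell|+\lambda\le N_0$, and $g_n$ is the part with $N_{n-1}<|\ell|+\lambda\le N_n$.

For $0\le s\le r$ we have $\|g_n\|_{\mathcal X^0}\le CK_sN_n^{-q-s}$; for $n=0$ this uses $\delta=N_0^{-q-r}$. Optimizing in $s$ and applying Cauchy–Schwarz gives

$$\|g_n\|_{N_n}\le CN_n^{\nu/2}\epsilon_6(N_n)\le\epsilon_5(N_n).\tag{6}$$

**Linear algebra.** Let $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. A matrix $M$ is *Hamiltonian* if $M^TJ+JM=0$, and $\Phi$ is *symplectic* if $\Phi^TJ\Phi=J$. Transposes and commutators of Hamiltonian matrices are Hamiltonian, and their exponentials are symplectic. A Hamiltonian matrix commutes with $J$ if it is skew-symmetric, and anticommutes with $J$ if it is symmetric.

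The substitution $\xi=\Phi(\omega t)\zeta$ turns $\dot\xi=M\xi$ into $\dot\zeta=M^\Phi\zeta$, where

$$M^\Phi=\Phi^{-1}(M\Phi-\partial\Phi).$$

If $M$ is Hamiltonian and $\Phi$ is symplectic, then $M^\Phi$ is Hamiltonian.

Each basis eigenvector of $A$ spans a plane in $\mathcal H^0$. Let $E_N$ be the sum of the planes with $\lambda\le N$, so that $\dim E_N\le CN^d$. If $z\in E_N$, then $V(z)\in E_N$. Moreover, $M(z)$ is the direct sum of a Hamiltonian matrix on $E_N$ and the blocks

$$M_\lambda=\lambda\begin{pmatrix}0&1\\-a(z)&0\end{pmatrix},\qquad\lambda>N.\tag{7}$$

## 4. The induction

Let $G_0$ be the set of $\omega\in\Omega$ with $|\omega\cdot\ell|\ge N_0^{-1}|\ell|^{-\nu}$ for all $\ell\ne0$. Then $|\Omega\setminus G_0|\le C/N_0$.

A *state at scale $N=N_n$* consists of a compact set $G\subset G_0$ and real objects $z,\Phi,D,R$, defined for $\omega\in G$, with the following properties.

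**(I1)** $z=h_0+\dots+h_{n-1}$, where $h_k:\mathbb T^\nu\to E_{N_k}$ and $\|h_k\|_{2N_k}\le\epsilon_3(N_k)$.

**(I2)** $\Phi(\varphi)$ is a symplectic matrix on $E_N$, and on this space

$$M(z)^\Phi=D+R,\qquad\|\Phi^{\pm1}\|_N\le N^{\nu+d+2},\qquad\|R\|_N\le\epsilon_1(N).$$

**(I3)** $D$ is independent of $\varphi$, Hamiltonian and skew-symmetric. If $m$ denotes the mean of $\sqrt{a(z)}$ over $\mathbb T^\nu$, then

$$D=mJA+B,\qquad\max(\sup|B|,\operatorname{Lip}B)\le 2/N_0-1/N .$$

At scale $N_0$ we take $G=G_0$, $z=0$, $\Phi=I$, $D=JA$ and $R=0$. For the rest of this section, fix a state at scale $N$.

We first record that $a=a(z)$ is close to $1$ in a stronger norm. Put

$$w(t)=(1+t)^{2p}\rho(t),\qquad \|f\|_*=\sum_\ell w(|\ell|)\,e^{2|\ell|/(3N)}|\hat f(\ell)|_G\ \ge\ \|f\|_{2N}.$$

Since $w(t+t')\le w(2\max(t,t'))\le Cw(t)w(t')$, we have $\|f_1f_2\|_*\le C\|f_1\|_*\|f_2\|_*$. For $k<n$ we have $N\ge2N_k$, and therefore

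$$w(t)\,e^{2t/(3N)-t/(2N_k)}\le w(t)\,e^{-t/(6N_k)}\le Cw(N_k)\le C/\epsilon_2(N_k).$$

So (I1) gives $\|Az\|_*\le C\sum_kN_k^{1-p}\le CN_0^{1-p}$. As $a-1$ is quadratic in $z$ and nonnegative,

$$\|a-1\|_*\le\eta:=N_0^{-p},\qquad m\ge1,\qquad|m-1|_G\le C\eta.\tag{8}$$

### 4.1. Small divisors

**Lemma 3.** There is a compact set $G_+\subset G$ with $|G\setminus G_+|\le C/N$ on which the following hold.

**(i)** For $f:\mathbb T^\nu\to E_N$, we have $\|(\partial-D)^{-1}f\|_{2N}\preceq\|f\|_N$.

**(ii)** Let $[R]$ be the skew-symmetric part of the mean of $R$. There is a real Hamiltonian matrix function $\Psi$ with

$$\partial\Psi-[D,\Psi]=R-[R],\qquad\|\Psi\|_{2N}\preceq\epsilon_1(N).$$

*Proof.* Let $\mu_1\le\mu_2\le\cdots$ be the eigenvalues of the Hermitian matrix $iD$, and set $\mu_0=0$. Define $G_+$ by the conditions

$$|\omega\cdot\ell+\mu_j-\mu_k|\ge\gamma_\ell:=N^{-2d-1}|\ell|^{-\nu}\qquad(\ell\ne0,\ \ j,k\ge0).\tag{9}$$

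For $j\ge1$, the numbers $\mu_j/m$ are the ordered eigenvalues of $iJA+iB/m$. Weyl's inequality gives $\operatorname{Lip}(\mu_j/m)\le\operatorname{Lip}(B/m)\le C/N_0$. By (8), the function $(\omega\cdot\ell+\mu_j-\mu_k)/m$ therefore differs from $\omega\cdot\ell$ by a function with Lipschitz constant at most $|\ell|/2$.

On a line parallel to $\ell$, the points of $G$ that violate one condition (9) thus form a set of diameter at most $4\gamma_\ell/|\ell|$. By Fubini,

$$|G\setminus G_+|\le CN^{2d}\sum_{\ell\ne0}\gamma_\ell/|\ell|\le C/N.$$

We solve both equations one harmonic at a time. Give the matrices on $E_N$ the Hilbert–Schmidt inner product. Its norm differs from the operator norm by a factor at most $CN^{d/2}$.

For $\ell\neq0$, the operators $i\omega\cdot\ell-D$ and $i\omega\cdot\ell-[D,\cdot]$ are skew-adjoint. By (9), their inverses have norm at most $1/\gamma_\ell$. The second operator preserves the complexified Hamiltonian matrices, so its inverse does too.

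For $\ell=0$, write $D=JS$, where $S=mA-JB$ is symmetric and $S\ge\frac12$. Thus $|D^{-1}|\le2$. The mean of $R-[R]$ belongs to the space of symmetric Hamiltonian matrices. The map $[D,\cdot]$ preserves this space, and on it

$$[D,\Psi]=J(S\Psi+\Psi S),\qquad\langle S\Psi+\Psi S,\Psi\rangle\ge\langle\Psi,\Psi\rangle .$$

So $[D,\cdot]$ has an inverse of norm at most $1$ on this space.

Since $\operatorname{Lip}D\le CN$, inequality (4) bounds the norms $|\cdot|_{G_+}$ of all these inverses by $C(N+|\ell|)^c$, with $c=c(\nu,d)$. The estimates follow from $(N+|\ell|)^ce^{-|\ell|/(2N)}\le CN^c$. The solutions are real because the equations for $\ell$ and $-\ell$ are conjugate. ∎

### 4.2. The new oscillators

**Lemma 4.** Let $N<\lambda\le2N$. For $\omega\in G$ there are $W_\lambda:\mathbb T^\nu\to SL(2,\mathbb R)$ and $\tilde\lambda\in\mathbb R$ such that

$$\|M_\lambda^{W_\lambda}-\tilde\lambda J\|_{2N}\preceq\epsilon_2(N),\qquad|\tilde\lambda-m\lambda|_G\le C\eta,\qquad\|W_\lambda^{\pm1}\|_{2N}\le CN^{\nu+1}.$$

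Moreover $|W_\lambda^{\pm1}(\varphi)|\le2$ for real $\varphi$.

*Proof.* **Step 1: the Riccati equation.** The function $\exp\big(i\lambda\int(1+\chi(\omega t))\,dt\big)$ solves $\ddot u+\lambda^2au=0$ exactly when

$$\kappa:=(1+\chi)^2-i\lambda^{-1}\partial\chi-a$$

vanishes. Let $P$ be the projection onto the harmonics $|\ell|\le N/L$. For these, $|\omega\cdot\ell|\le\lambda$, so $|(2+\omega\cdot\ell/\lambda)^{-1}|_G\le2$. By (8), the map

$$\chi\mapsto(2-i\lambda^{-1}\partial)^{-1}P(a-1-\chi^2)$$

is a contraction of the ball $\|\chi\|_*\le4\eta$. At its fixed point, $\kappa=(I-P)(\chi^2+1-a)$. This function has only harmonics $|\ell|>N/L$, so

$$\|\kappa\|_{2N}\le 2\eta/w(N/L)\le C\eta\,\epsilon_2(N).\tag{10}$$

**Step 2: the change of variables.** Write $1+\chi=\alpha+i\beta$ and $\kappa=\kappa_1+i\kappa_2$, with all four functions real on $\mathbb T^\nu$. Taking real or imaginary parts does not increase our norms. We have

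$$\kappa_1=\alpha^2-\beta^2+\lambda^{-1}\partial\beta-a,\qquad\kappa_2=2\alpha\beta-\lambda^{-1}\partial\alpha .$$

Set $Q=\alpha^{-1/2}\begin{pmatrix}1&0\\-\beta&\alpha\end{pmatrix}$. Then $\det Q=1$ and $\|Q^{\pm1}\|_{2N}\le2$. Multiplying out,

$$M_\lambda^Q=\begin{pmatrix}\frac{\partial\alpha}{2\alpha}-\lambda\beta&\lambda\alpha\\[2pt] \frac{\partial\beta-\lambda\beta^2-\lambda a}{\alpha}&\lambda\beta-\frac{\partial\alpha}{2\alpha}\end{pmatrix}=\lambda\alpha J+U,\qquad U=\frac\lambda\alpha\begin{pmatrix}-\kappa_2/2&0\\ \kappa_1&\kappa_2/2\end{pmatrix}.$$

Let $\alpha_0$ be the mean of $\alpha$, and let $\theta$ be the mean-zero solution of $\partial\theta=\alpha-\alpha_0$. Put $W_\lambda=Qe^{\lambda\theta J}$ and $\tilde\lambda=\lambda\alpha_0$. Then

$$M_\lambda^{W_\lambda}=\tilde\lambda J+e^{-\lambda\theta J}Ue^{\lambda\theta J}.\tag{11}$$

For real $\varphi$ the matrix $e^{\lambda\theta J}$ is a rotation, so $|W_\lambda^{\pm1}|\le2$.

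**Step 3: the size of the rotation.** Since $G\subset G_0$, inequality (4) gives $|1/(\omega\cdot\ell)|_G\le2N_0^2|\ell|^{2\nu+1}$. Hence

$$\sum_{\ell\ne0}|\ell|\,e^{2|\ell|/(3N)}|\hat\theta(\ell)|_G\le2N_0^2\|\chi\|_*\le1 .$$

On the strip $|\operatorname{Im}\varphi|\le2/(3N)$, the function $\theta$ is therefore $1$-Lipschitz in $\varphi$ and in $\omega$. It is real for real $\varphi$, so $\lambda|\operatorname{Im}\theta|\le2$ on this strip. There $e^{\pm\lambda\theta J}$ is bounded by $e^2$, and its Lipschitz constant in $\omega$ is at most $e^2\lambda$. Cauchy's estimate for Fourier coefficients gives

$$\|e^{\pm\lambda\theta J}\|_{2N}\le CN\sum_\ell e^{-|\ell|/(6N)}\le CN^{\nu+1}.$$

Together with (10) and (11), this proves the first and third estimates.

**Step 4: the frequency.** By the definition of $\kappa$,

$$\lambda(1+\chi-\sqrt a)=\frac{i\partial\chi+\lambda\kappa}{1+\chi+\sqrt a}.$$

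The right side has norm $\|\cdot\|_{2N}$ at most $C\eta$. The real part of the mean of the left side is $\tilde\lambda-m\lambda$. ∎

### 4.3. The step

**Proposition 5.** Let $h:\mathbb T^\nu\to E_N$ be defined for $\omega\in G_+$, with $\|h\|_{2N}\le\epsilon_3(N)$. Then $G_+$ and $z_+=z+h$ are part of a state at scale $2N$.

*Proof.* Property (I1) is clear. Take $\Psi$ from Lemma 3; by (5), $\|\Psi\|_{2N}\le N^{-2}$. With direct sums over the planes with $N<\lambda\le2N$, define

$$\Phi_+=\Phi e^\Psi\oplus\bigoplus W_\lambda,\qquad D_+=(D+[R])\oplus\bigoplus\tilde\lambda J.\tag{12}$$

Then $\Phi_+$ is symplectic, and

$$\|\Phi_+^{\pm1}\|_{2N}\le2N^{\nu+d+2}+CN^{\nu+d+1}\le(2N)^{\nu+d+2}.$$

We have $\frac{d}{dt}D^{\exp(t\Psi)}=e^{-t\Psi}([D,\Psi]-\partial\Psi)e^{t\Psi}$. So Lemma 3(ii) gives

$$(D+R)^{\exp\Psi}-D-[R]=e^{-\Psi}Re^\Psi-[R]-\int_0^1e^{-t\Psi}(R-[R])e^{t\Psi}\,dt .$$

The right side vanishes if the exponentials are replaced by $I$. Its norm is thus at most $C\|\Psi\|_{2N}\|R\|_N\preceq\epsilon_2(N)$. Combining this with (7) and Lemma 4, we get

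$$\|M(z)^{\Phi_+}-D_+\|_{2N}\preceq\epsilon_2(N).$$

On $E_{2N}$, both $M$ and $a$ are quadratic polynomials with coefficients of norm $O(N^2)$. Also $\|z\|_{2N},\|h\|_{2N}\le1$. Hence

$$\|M(z_+)-M(z)\|_{2N}+|m_+-m|_{G_+}\preceq\epsilon_3(N).$$

Therefore $R_+:=M(z_+)^{\Phi_+}-D_+$ satisfies $\|R_+\|_{2N}\preceq\epsilon_2(N)$, and (5) gives (I2).

Finally, $D_+$ is Hamiltonian and skew-symmetric, and

$$B_+=\Big((B+[R])\oplus\bigoplus(\tilde\lambda-m\lambda)J\Big)+(m-m_+)JA.\tag{13}$$

Each new block has norm $|\cdot|_{G}$ at most $C\eta\le1/N_0$. By (5), the terms $[R]$ and $(m-m_+)JA$ have total norm at most $N^{-2}\le1/(2N)$. The supremum and the Lipschitz constant of a direct sum are the maxima over its blocks, so (I3) follows. ∎

## 5. Proof of Theorem 2

We iterate Proposition 5, and write $G_n,z_n,\Phi_n,\dots$ for the state at scale $N_n$. The set $G_\infty=\bigcap G_n$ satisfies

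$$|\Omega\setminus G_\infty|\le C\sum_nN_n^{-1}\le C\delta^{1/(q+r)} .$$

Parts (a) and (b) differ only in the choice of the increments $h_n$.

### 5.1. The increments

For **(b)**, take $h_n=g_n$. This is allowed by (6).

For **(a)**, we use Newton's method and add to the induction the hypothesis

$$\|\mathcal E_n\|_{N_n}\le\epsilon_4(N_n),\qquad\mathcal E_n:=V(z_n)+g_0+\dots+g_n-\partial z_n .\tag{14}$$

It holds for $n=0$ by (6). The error $\mathcal E_n$ takes values in $E_N$, where $N=N_n$. On $G_{n+1}$ set

$$\zeta=(\partial-D_n)^{-1}\Phi_n^{-1}\mathcal E_n,\qquad h_n=\Phi_n\zeta .$$

Lemma 3(i) gives $\|\zeta\|_{2N}+\|h_n\|_{2N}\preceq\epsilon_4(N)$. By (5), Proposition 5 applies to $h_n$.

By (I2), $\partial h_n-M(z_n)h_n=\mathcal E_n-\Phi_nR_n\zeta$. Thus

$$\mathcal E_{n+1}=\Phi_nR_n\zeta+\big(V(z_n+h_n)-V(z_n)-M(z_n)h_n\big)+g_{n+1}.$$

On $E_N$, the map $V$ is a cubic polynomial with coefficients of norm $O(N^2)$. Hence

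$$\|\mathcal E_{n+1}\|_{2N}\preceq\epsilon_1(N)\epsilon_4(N)+\epsilon_4(N)^2+\epsilon_5(N)\le3\epsilon_5(N).$$

Now (5) gives (14) for $n+1$.

### 5.2. Convergence

Fix $\omega\in G_\infty$. In both cases, $h_n$ takes values in $E_{N_n}$ and

$$\|h_n\|_{2N_n}\le\epsilon_3(N_n)\le K_rN_n^{-3p-r}.\tag{15}$$

Each power of $|\ell|+A$ costs a factor $CN_n$. So $z=\sum h_n$ converges in $C^1(\mathbb T^\nu;\mathcal H^{r+1})$, and

$$\|z\|_{\mathcal X^{r/2}}\le CK_rN_0^{-3p-r/2}=CK_r\delta^{1/2}.$$

In case (b), $z=g$. In case (a), letting $n\to\infty$ in (14) gives $\partial z=V(z)+g$.

### 5.3. Stability

Fix $s\in[0,r]$. From now on, constants may also depend on a bound for $K_s$.

**The changes of variables are bounded.** Let $0\le\sigma\le s$ and $N=N_n$. The $\mathcal H^\sigma$ operator norm of a matrix on $E_{2N}$ is at most $(2N)^s$ times its $\mathcal H^0$ norm. Also $(2N)^s\epsilon_0(2N)\le K_s$. By (5), each of

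$$\Psi_n(\varphi),\qquad R_n(\varphi),\qquad[R_n],\qquad(m_n-m_{n+1})JA|_{E_{2N}}$$

therefore has $\mathcal H^\sigma$ operator norm at most $K_sN_n^{-2}$. These bounds are summable. The new blocks in (12) and (13), namely $W_\lambda^{\pm1}(\varphi)$ and $(\tilde\lambda-m\lambda)J$, commute with $A$ and have norm at most $2$. The direct sums are orthogonal in $\mathcal H^\sigma$. It follows that $\Phi_n^{\pm1}(\varphi)$ and $B_n$ are bounded on $\mathcal H^\sigma$, uniformly in $n$ and in real $\varphi$.

**The reduced flows are bounded.** Since $D_n=m_nJA+B_n$ and $1\le m_n\le2$, the norms

$$|\zeta|_{\sigma+1}\qquad\text{and}\qquad|D_n\zeta|_\sigma+|\zeta|_\sigma$$

on $E_{N_n}$ are uniformly equivalent for $0\le\sigma\le s$. The flow $e^{tD_n}$ is an isometry in $\mathcal H^0$ and commutes with $D_n$. By induction it is bounded in $\mathcal H^k$ for $k=0,1,\dots,\lfloor s\rfloor+1$, uniformly in $t$ and $n$. By interpolation the same holds in $\mathcal H^s$.

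**Conclusion.** Let $\xi\in C(\mathbb R;\mathcal H^s)$ solve (3). The orthogonal projection $\Pi_n$ onto $E_{N_n}$ commutes with $M(z_n)$. So $\zeta_n=\Phi_n(\omega t)^{-1}\Pi_n\xi$ satisfies

$$\dot\zeta_n=D_n\zeta_n+R_n\zeta_n+\Phi_n^{-1}\Pi_n\big(M(z)-M(z_n)\big)\xi .$$

By the formula for $M$, the $\mathcal H^s$ operator norm of $\Pi_n(M(z)-M(z_n))$ is $O(N_n\sup_\varphi|z-z_n|_{s+1})$. This tends to zero by (15). The last two terms of the equation therefore tend to zero in $\mathcal H^s$, uniformly on bounded time intervals. For each fixed $t$, Duhamel's formula gives

$$|\Pi_n\xi(t)|_s\le C|\xi(0)|_s+o(1)\qquad(n\to\infty),$$

with $C$ independent of $t$ and $n$. Hence $|\xi(t)|_s\le C|\xi(0)|_s$ for all $t\in\mathbb R$. This proves Theorem 2, and with it Theorem 1. ∎
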